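\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\hth}{\widehat{\theta}}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{Spectral analysis of random walks in the quarter plane\\ and their exact convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

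\begin{document}
\maketitle

\begin{abstract}
Let $P$ be the transition kernel of a reflected random walk on $\N^2$ with bounded increments and general boundary transitions. We determine its convergence rate in total variation. The rate is the maximum of the tail exponents of the busy periods of the two coordinates, which are given by a convex program, and of the moduli of isolated resonances, which are located by a Fredholm determinant. We also compute the best rate that a weighted-supremum space $\cB_V$ can provide. The two rates need not agree: on open sets of nearest-neighbour walks, every $V$ underestimates the spectral gap by an arbitrarily large factor.
\end{abstract}

\section{Introduction}

Let $\{X_n\}_{n\in\N}$ be an irreducible aperiodic Markov chain on a countable set, with transition kernel $P$ and invariant probability measure $\pi$. Its \emph{convergence rate} is
\[
\rho(P):=\sup_x\ \limsup_n\|P^n(x,\cdot)-\pi\|_{\ell^1}^{1/n},
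\]
and $P$ is geometrically ergodic when $\rho(P)<1$. The usual way to estimate $\rho(P)$ is to choose a weight $V\ge1$ and to let $P$ act on the space $\cB_V$ of functions such that $\|f\|_V:=\sup|f|/V<\infty$, see \cite{MT93}. This gives the upper bound
\[
\rho_V(P):=\inf\Big\{r>0:\ \sup_{\|f\|_V\le1}\|P^nf-\pi(f)\|_V=O(r^n)\Big\},
\]
which is set to $1$ when $P$ is not $V$-geometrically ergodic. Herv\'e and Ledoux \cite{HL14} computed $\rho_V(P)$, for exponential weights, for random walks (RWs) on $\N$ with bounded increments. It is the maximum of an explicit essential spectral radius and of the moduli of finitely many eigenvalues.

This paper treats the quarter plane, which is the state space of two interacting queues. Fix an integer $b\ge1$. For each $y\in\{0,\ldots,b\}^2$, let $a_y$ be a probability on $\{-b,\ldots,b\}^2$ carried by $\{k:y+k\in\N^2\}$. With $x\wedge b:=(\min(x_1,b),\min(x_2,b))$, the kernel is
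\begin{equation}\label{model}
\forall x\in\N^2,\qquad P(x,x+k):=a_{x\wedge b}(k).
\end{equation}
Let $P_0$ be the RW on $\Z^2$ with increment law $a_{(b,b)}$. Let $P_1$ be the horizontally homogeneous RW on $\Z\times\N$ which agrees with $P$ on $\{x_1\ge b\}$, and define $P_2$ on $\N\times\Z$ symmetrically. Our only assumption is
\begin{equation}\label{IA}
P,\ P_0,\ P_1,\ P_2\ \text{ are irreducible, and $P$ is aperiodic.}\tag{\textbf{IA}}
\end{equation}

Few convergence rates are known in this setting. The method of boundary value problems \cite{CB83,FIM17} has given the rate of particular nearest-neighbour models, such as two queues in series \cite{Bla85}. For larger jumps that method is not fully developed even for the stationary problem \cite{FR15}, although the spatial decay of $\pi$ and of Green functions is understood \cite{KM14,Ign23}. General results concern another quantity, the essential spectral radius $r_e^*$. This is the infimum of the $r$ such that $PW\le rW$ holds outside a finite set for some $W\ge1$. It goes back to the intrinsic rate of Malyshev and Spieksma \cite{MS95}, and Ignatiouk-Robert \cite{Ign06} expressed it through sample path large deviations. According to the account of \cite{MS95} in \cite{IT12}, for a class of chains $r_e^*$ is the best rate that can be reached by changing finitely many transitions.

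The quantities that govern the rate are studied in Section~\ref{sec-half}. For $\theta\in\R^2$ and $s\in\R$, set
\[
\phi(\theta):=\sum_ka_{(b,b)}(k)e^{\theta\cdot k},\quad
T_s(j,l):=\sum_{i\in\Z}P_1\big((0,j),(i,l)\big)e^{si},\quad
\psi_1(s):=\limsup_nT_s^n(0,0)^{1/n},
\]
and define $\psi_2$ symmetrically from $P_2$. The functions $\psi_i$ are convex and are computed from a $b\times b$ determinant. Put
\begin{equation}\label{sigma}
\sigma_i:=\min\big\{\max\big(\phi(\theta),\psi_i(c)\big):\ \theta\in\R_+^2,\ c\ge\theta_i\big\},\qquad\sigma:=\max(\sigma_1,\sigma_2).
\end{equation}
It turns out that $\sigma_i$ is the tail exponent of $\tau_i:=\inf\{n\ge0:X_n^i<b\}$, that is, of the busy period of the $i$-th queue (Proposition~\ref{pro-drift}).

In Section~\ref{sec-cont}, the Green function $G(x,y;z):=\sum_nz^nP^n(x,y)$ is continued meromorphically to $\{|z|<1/\sigma\}$. Call $\lambda$ a \emph{resonance} if $\sigma<|\lambda|<1$ and $1/\lambda$ is a pole of some $G(x,y;\cdot)$, and let $\cV$ be the set of resonances. The main result (Theorem~\ref{thm-main}) is that $P$ is geometrically ergodic if and only if $\sigma<1$, and that then
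\begin{equation}\label{main}
\rho(P)=\sigma\ \text{ if }\ \cV=\emptyset,\qquad\rho(P)=\max\{|\lambda|:\lambda\in\cV\}\ \text{ if }\ \cV\neq\emptyset.
\end{equation}
The reciprocals of the resonances are among the zeros of a Fredholm determinant built from the $a_y$ by contour integrals. No reversibility, monotonicity, product form or restriction on the size $b$ of the jumps is needed. To our knowledge, \eqref{main} is new even for $b=1$.

In Section~\ref{sec-V}, this rate is compared with the rates $\rho_V(P)$. Define
\begin{equation}\label{kappa}
\kappa:=\inf\Big\{\max\big(\phi(\theta^1),\phi(\theta^2),\psi_1(\theta^1_1),\psi_2(\theta^2_2)\big):\ \theta^1,\theta^2\in\R^2,\ (\theta^1_1-\theta^2_1)(\theta^1_2-\theta^2_2)\le0\Big\}.
\end{equation}
For geometrically ergodic $P$ we obtain $r_e^*=\kappa$ and $\inf_V\rho_V(P)=\max(\kappa,\rho(P))$ (Proposition~\ref{pro-drift} and Theorem~\ref{thm-V}). Then we give, for each small $\eps$, an open set of nearest-neighbour RWs for which
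\[
1-\rho(P)\ge\eps/4\qquad\text{while}\qquad1-\rho_V(P)\le2\eps^2\ \text{ for every }V
\]
(Theorem~\ref{thm-ex}). Thus, in dimension two, no choice of Lyapunov function is guaranteed to give even the order of the gap, and $r_e^*$ is not a lower bound for the rate. What limits convergence is the time needed to empty each queue separately, and not the time needed to empty both. This is also why \eqref{main} cannot come from quasi-compactness on a space $\cB_V$.

Several ingredients are borrowed. Eliminating unknowns at the small roots of a characteristic polynomial is the kernel method, which is also used in \cite{HL14}. The reduction to two half-plane problems is the principle of quarter-plane Toeplitz theory \cite{DH71}. The passage of exponential modes from one axis to the other occurs, for stationary measures, in \cite{AWZ93,KM14}, and sums of exponentials serve as Lyapunov functions in \cite{IT12}. The new steps are the absorption of these modes into holomorphic multipliers, which allows us to go beyond $|z|=1/r_e^*$, and the proof that no cancellation can bring the rate below $\sigma$.

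Finally, let us be precise about what is computed. For algebraic transition probabilities, $\sigma$ and $\kappa$ are computable algebraic numbers. In contrast with \cite{HL14}, the resonances are obtained as poles of explicit meromorphic functions and not as roots of a polynomial. Orthants of higher dimension are not considered.

\section{Half-plane walks and drift conditions}\label{sec-half}

Every definition or statement with index $1$ has a symmetric version with index $2$, which is used without comment. Set
\[
S_y(u,v):=\sum_ka_y(k)u^{k_1}v^{k_2},\qquad S:=S_{(b,b)},\qquad\phi_1(s):=\inf_t\phi(s,t).
\]
Under \eqref{IA}, $\phi$ and $\phi_1$ are smooth, strictly convex and tend to $+\infty$ at infinity.

\subsection{Spectral radius of a half-plane walk}

For $l\in\N$, let $E(l)$ be the row vector with entries
\[
E_j(l):=\E_{(0,l)}\big[z^{\tau_2}u^{X^1_{\tau_2}};\ \tau_2<\infty,\ X^2_{\tau_2}=j\big],\qquad0\le j<b,
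\]
the expectation being taken for the walk $P_1$. If $|u|=e^s$ and $|z|\phi(s,t)\le1$, then $|z|^ne^{sX^1_n+tX^2_n}$ is a supermartingale up to time $\tau_2$. Hence the expectation converges absolutely and
\begin{equation}\label{E-bound}
\sum_{j<b}|E_j(l)|\,e^{tj}\le e^{tl}.
\end{equation}
Let $M(u,z)$ be the $b\times b$ matrix whose $j$-th row is $z\sum_ka_{(b,j)}(k)u^{k_1}E(j+k_2)$. It describes the first return to the layer $\{x_2<b\}$. Put
\[
\Delta_1(u,z):=\det(I-M(u,z)).
\]
This function is holomorphic on $\{|z|\phi_1(\log|u|)<1\}$, and $\Delta_1(u,0)=1$. Under \eqref{IA}, for $0<z\le1/\phi_1(s)$, the matrix $M(e^s,z)$ is nonnegative and irreducible. Its Perron root is denoted by $m(s,z)$.

\begin{lem}\label{lem-psi}
Assume \eqref{IA}. Then $\psi_1$ is convex, $\psi_1\ge\phi_1$, and the following assertions hold.
\begin{enumerate}[(i)]
\item $\psi_1(s)<r$ if and only if $\phi_1(s)<r$ and $\Delta_1(e^s,z)\ne0$ for all $z\in[0,1/r]$. In this case $\Delta_1(u,z)\neq0$ whenever $|u|=e^s$ and $|z|\le1/r$.
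\item On the open set $\{\psi_1>\phi_1\}$, $\psi_1$ is analytic and $m(s,1/\psi_1(s))=1$.
\item If $\psi_1(s)=\phi_1(s)$, then $\psi_1$ is differentiable at $s$ and $\psi_1'(s)=\phi_1'(s)$. Moreover $\psi_1$ is constant on no interval.
\item If $\phi(0,t)<1$ for some $t\ge0$, then $\psi_1(0)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
As an upper limit of log-convex functions, $\psi_1$ is convex. Tilt the increments of $P_0$ by $(s,t)$, where $t$ minimizes $\phi(s,\cdot)$. The vertical increments become centred and remain nondegenerate. The probability that such a walk is back at its starting level at time $n$, without having gone below it, does not decay exponentially. Hence $\psi_1\ge\phi_1$.

Splitting paths at their visits to the layer gives $\sum_nz^nT_s^n(j,l)=\sum_nM(e^s,z)^n(j,l)$ for $j,l<b$. Since $m$ is continuous and strictly increasing in $z$, we get
\begin{equation}\label{m-psi}
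\forall z\in(0,1/\phi_1(s)],\qquad z\psi_1(s)\le1\iff m(s,z)\le1 .
\end{equation}
Together with the entrywise bound $|M(u,z)|\le M(|u|,|z|)$, this gives (i). It also gives (ii), by the implicit function theorem, since $m$ is analytic and $\partial_zm>0$ when $z\phi_1(s)<1$.

For (iii), consider the convex set $\Sigma:=\{(s,w):w+\log\phi_1(s)\le0\}$, which has a smooth boundary. By Kingman's theorem \cite{Kin61} on matrices with log-convex entries, $f(s,w):=\log m(s,e^w)$ is convex on $\Sigma$. If $\psi_1(s)=\phi_1(s)$, then the boundary point $p$ of $\Sigma$ with abscissa $s$ satisfies $f(p)\le0$. Under the above tilt, and from a level $l\ge b$, the time $\tau_2$ is finite with infinite mean. So some entry of $M$ has infinite left derivative in $w$ at $p$. The same holds for $m$, because the Perron vectors of $M$ are positive and continuous. Hence $f$ has derivative $-\infty$ at $p$ in the direction $(0,-1)$.

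Any direction $d$ pointing strictly into $\Sigma$ is the mean of a positive multiple of $(0,-1)$ and of another such direction. By convexity, the derivative of $f$ in the direction $d$ is also $-\infty$, so that $f(p+\delta d)<0$ for small $\delta>0$. By \eqref{m-psi}, this means that $\psi_1(s')\le\phi_1(s')+o(|s'-s|)$, which proves the first claim of (iii). If $\psi_1$ were constant on an interval, then by (ii) it would be constant on a bounded component of $\{\psi_1>\phi_1\}$. Then $\phi_1'$ would vanish at both ends of this component, contrary to strict convexity.

In (iv), the vertical drift of $P_0$ is negative, so that the Markov kernel $T_0$ is recurrent.
\end{proof}

\subsection{From drift conditions to exponents}

\begin{pro}\label{pro-drift}
Assume \eqref{IA} and let $r\in(0,1)$.
\begin{enumerate}[(a)]
\item We have $\sigma_i=\sup_x\limsup_n\P_x(\tau_i>n)^{1/n}$ for $i=1,2$.
\item If some $W\ge1$ satisfies $PW\le rW$ outside a finite set, then $\sigma\le r$ and $\kappa\le r$.
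\item If $P$ is recurrent and $\kappa<r$, then such a function $W$ exists, and it tends to infinity.
\end{enumerate}
\end{pro}

The proof uses a generalized limit $\Lim$ on bounded sequences, defined as the limit of $(\log N)^{-1}\sum_{n\le N}F(n)/n$ along a free ultrafilter. It is linear and positive, and it extends the usual limit. If $F(n+1)-F(n)\to0$, then $\Lim F(pn)=\Lim F(n)$ for every integer $p\ge1$.

\begin{lem}\label{lem-av}
Assume \eqref{IA}. Let $W\ge1$ satisfy $PW\le rW$ on $\{x_1\ge L\}$, and put $w:=\log W$. Then $w$ is Lipschitz on $\{x_1\ge L'\}$ for some $L'$. The nonnegative numbers $s:=\Lim w(n,0)/n$ and $t:=\Lim w(L',n)/n$ are such that $\psi_1(s)\le r$, and such that $\{\phi\le r\}$ meets each of the sets
\[
\{\theta_1\le s,\ \theta_2\ge t\},\qquad\{\theta_1\ge s,\ \theta_2\le t\},\qquad\R_+^2 .
\]
Consequently $\sigma_1\le r$.
\end{lem}

\begin{proof}
Since $P_0$ and $P_1$ are irreducible, neighbouring points with large abscissa are joined by a path in $\{x_1\ge L\}$ whose length is bounded and whose probability is bounded below. Iterating the drift inequality along this path gives the Lipschitz property.

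For $y\in\Z\times\N$, put $F(y):=\Lim\frac1n\sum_{i\le n}[w(y+(i,0))-w(i,0)]$, the first few terms being omitted. The drift inequality and Jensen's inequality give $P_1e^F\le re^F$. By telescoping, $F(y+(1,0))=F(y)+s$. So $f(l):=e^{F(0,l)}$ satisfies $T_sf\le rf$, and $\psi_1(s)\le r$.

Let $w_d(y)$ be the mean of $w$ on $y+\{0,\ldots,d-1\}^2$, and let $\nabla w_d(y)$ be the vector of its two forward differences. On $\{y_1\ge L'+b,\ y_2\ge b\}$, the function $w_d-w$ is bounded, and for fixed $k$ we have $w_d(y+k)-w_d(y)=\nabla w_d(y)\cdot k+O(1/d)$. Jensen's inequality gives $\phi(\nabla w_d(y))\le r+O(1/d)$. Summing along a segment and letting $n$, then $d$, tend to infinity, we obtain
\[
w(y+nk)-w(y)\le n\max_{\phi(\theta)\le r}\theta\cdot k+o(n),
\]
uniformly over the segments $[y,y+nk]$ contained in this region. Let $p,q\ge1$ be integers. For $k=\pm(-p,q)$, choose a segment joining the two sides of the region and apply $\Lim$. This gives $(s,t)\cdot k\le\max_{\phi\le r}\theta\cdot k$. For $k=(p,q)$, the inequality $w\ge0$ gives $0\le\max_{\phi\le r}\theta\cdot k$. The three intersection properties follow by separation of convex sets.

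Finally, take points of $\{\phi\le r\}$ in the first set and in the third one. The segment joining them contains a point $\theta\in\R_+^2$ with $\theta_1\le s$. Thus $\sigma_1\le r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-drift}]
Suppose that $\phi(\theta)<r$, $\psi_1(c)<r$ and $c\ge\theta_1$. Put $f:=\sum_nr^{-n}T_c^n1_{\{0,\ldots,b-1\}}$ and
\begin{equation}\label{W1}
W_1(x):=e^{\theta\cdot x}+Ce^{cx_1}f(x_2).
\end{equation}
Since $T_cf=r(f-1_{\{0,\ldots,b-1\}})$, we have $PW_1\le rW_1$ on $\{x_1\ge b\}$ for $C$ large. If $c=\theta_1$, then \eqref{E-bound} gives $f(l)=O(e^{\theta_2l})$, so that $W_1$ is comparable to $e^{\theta\cdot x}$.

(a) Both sides are at most $1$. If $\sigma_1<r$, we may take $\theta\in\R_+^2$ in \eqref{W1}, and then $\P_x(\tau_1>n)\le r^nW_1(x)$. Conversely, if the right-hand side is less than $r$, apply Lemma~\ref{lem-av} to $W(x):=\E_x[r^{-\tau_1}]$.

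(b) Now $w$ is Lipschitz on $\N^2$, and Lemma~\ref{lem-av} applies to both coordinates with the same pair $(s,t)$. So $\sigma\le r$, $\psi_1(s)\le r$ and $\psi_2(t)\le r$. Join two points of $\{\phi\le r\}$ lying in the first and the second set of the lemma. This segment has nonpositive slope, and it contains points $\theta^1,\theta^2$ with $\theta^1_1=s$ and $\theta^2_2=t$. Hence $\kappa\le r$.

(c) Fix $r'\in(\kappa,r)$. Choose $\theta^1,\theta^2$ in \eqref{kappa} with all four values below $r'$. By continuity we may assume that the product in \eqref{kappa} is negative. Let $W_i$, comparable to $e^{\theta^i\cdot x}$, satisfy $PW_i\le r'W_i$ on $\{x_i\ge b\}$. If $\theta^1_1>\theta^2_1$, then $W_2=o(W_1)$ along the first axis and $W_1=o(W_2)$ along the second, and we take $W:=W_1+W_2$. Otherwise these relations are reversed, and we take $W:=\min(W_1,W_2)$. In both cases $PW\le rW$ outside a finite set $F$. The hitting time $\tau_F$ is finite, so that $W(x)\ge(\min_FW)\,\E_x[r^{-\tau_F}]$. The increments being bounded, $W$ tends to infinity, and a multiple of $W$ is at least $1$.
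\end{proof}

\section{Meromorphic continuation of the Green function}\label{sec-cont}

Condition \eqref{IA} is not used in this section. For a starting point $x$, put
\[
H(u,v):=\sum_{y\in\N^2}G(x,y;z)u^{y_1}v^{y_2},\qquad h_1(u):=\Big(\sum_{i\ge0}G(x,(i,j);z)u^i\Big)_{0\le j<b},
\]
and define the row vector $h_2(v)$ symmetrically. The dependence on $x$ and $z$ is often omitted. These series converge for $|u|,|v|\le e^c$ and $|z|<e^{-2bc}$, whatever $c>0$.

\subsection{Elimination at the small roots}

For a row vector $h(v)=(\sum_lh_{i,l}v^l)_{0\le i<b}$, set
\[
\cN_1h(u,v):=\sum_{i<b}\sum_{l\ge0}h_{i,l}\,u^iv^l\big(S_{(i,l\wedge b)}-S_{(b,l\wedge b)}\big)(u,v).
\]
This series has no negative power of $v$. It is a linear combination of the entries of $h(v)$ and of the $h_{i,l}$ with $l<b$, whose coefficients are Laurent polynomials. The identity $G=I+zGP$ reads
\begin{equation}\label{kernel}
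(1-zS)H=N:=u^{x_1}v^{x_2}+z\,\cN_1h_2+z\sum_{j<b}h_{1,j}(u)\,v^j\big(S_{(b,j)}-S\big).
\end{equation}

Suppose that $|z|\phi(\log|u|,t)<1$. By Rouch\'e's theorem, the polynomial $v\mapsto v^b(1-zS(u,v))$ has exactly $b$ zeros in $\{|v|<e^t\}$. These \emph{small roots} do not depend on the choice of $t$. Consider the quotient of $\C[v]$ by the monic polynomial having these roots, with basis $1,\ldots,v^{b-1}$. Let $\sC_1(u,z)$ be the matrix of multiplication by $v$ in this quotient, acting on row vectors. It is holomorphic in $(u,z)$, and its eigenvalues are the small roots. With $\mathbf e_0,\ldots,\mathbf e_{b-1}$ the canonical basis, and for $F$ holomorphic near the small roots, let
\[
\cR_1F:=\mathbf e_0\,F(\sC_1)
\]
be the remainder of $F$ in the quotient.

We have $\cR_1[v^l]=E(l)$. Indeed, both sides equal $\mathbf e_l$ for $l<b$, are $O(e^{tl})$, and satisfy $Y(l)=z\sum_ka_{(b,b)}(k)u^{k_1}Y(l+k_2)$ for $l\ge b$. This recursion is a strict contraction for the weight $e^{tl}$. Now $H-\sum_{j<b}h_{1,j}v^j$ is divisible by $v^b$, so its product with $1-zS$ has remainder zero. Therefore \eqref{kernel} gives, for small $z$,
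\begin{equation}\label{face}
h_1\,(I-M)=\cR_1\big[u^{x_1}v^{x_2}+z\,\cN_1h_2\big].
\end{equation}

For a scalar function $q(v,z)$, define $\widetilde q(u,z):=\det q(\sC_1(u,z),z)$. This is the product of the values of $q$ at the small roots. A function of $(u,z)$ is turned into a function of $(v,z)$ in the same way, using $\sC_2$. By Cramer's rule, if $F$ and $q$ are holomorphic then
\begin{equation}\label{cramer}
\widetilde q\;\cR_1[F/q]=\mathbf e_0\,F(\sC_1)\,\mathrm{adj}\,q(\sC_1)\quad\text{is holomorphic.}
\end{equation}

\subsection{A Fredholm equation}

Fix $r>0$. Put $U:=\{|z|<1/r\}$ and $\Omega:=\{\phi<r\}$, and let $J_1,J_2$ be the projections of the open convex set $\Omega$ on the axes. Put
\[
\cA_1:=\{u:\log|u|\in J_1\},\qquad\cD_1:=\{u:\log|u|<\sup J_1\}.
\]
A function on $\cD_1\times U$ is \emph{free up to $s$} if it has no zero in $\{|u|\le e^s\}\times U$. We call $(c_1,c_2,\theta^1,\theta^2)$ \emph{admissible at level $r$} if, for $i=1,2$,
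\[
\theta^i\in\Omega,\qquad c_i\in J_i,\qquad\theta^i_i\le c_i,\qquad\Delta_i\ \text{ has no zero on }\{|\cdot|=e^{c_i}\}\times U .
\]
Let $\uth$ be the coordinatewise minimum of $\theta^1$ and $\theta^2$. Choose $\alpha,\beta\in\Omega$ with
\begin{equation}\label{ab}
\alpha_1\ge\beta_1,\qquad\beta_2\ge\alpha_2,\qquad\alpha_1>\max(c_1,\theta^2_1),\qquad\beta_2>\max(c_2,\theta^1_2).
\end{equation}
This is possible with $\alpha_1$ and $\beta_2$ as close to $\sup J_1$ and $\sup J_2$ as we wish: in a suitable finite subset of $\Omega$, take a point of largest abscissa and a point of largest ordinate.

\begin{pro}\label{pro-cont}
Given admissible data and \eqref{ab}, there are holomorphic functions $D$ on $U$ and $Q_i$ on $\cD_i\times U$, independent of $x$ and equal to $1$ at $z=0$, such that $Q_i$ is free up to $\uth_i$ and the following holds.
\begin{enumerate}[(i)]
\item $DQ_1h_1$ and $DQ_2h_2$ extend holomorphically to $\{|u|<e^{\alpha_1}\}\times U$ and $\{|v|<e^{\beta_2}\}\times U$. On compact sets they are $O(e^{\alpha\cdot x}+e^{\beta\cdot x})$, uniformly in $x$.
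\item If $\theta\in\Omega$, $\theta_1<\alpha_1$ and $\theta_2<\beta_2$, then $DQ_1Q_2H$ extends holomorphically to a neighbourhood of $\{|u|\le e^{\theta_1},|v|\le e^{\theta_2}\}\times U$. On compact sets it is bounded by $C^{1+|x|}$ for some $C$.
\end{enumerate}
\end{pro}

In particular $h_i$ is meromorphic on $\cD_i\times U$, and \eqref{face} holds on $\cA_1\times U$. Applying (ii) to $\theta^1$ shows that
\begin{equation}\label{DH}
DH\ \text{ is holomorphic near }\ \{|u|\le e^{\uth_1},\,|v|\le e^{\uth_2}\}\times U .
\end{equation}
The multipliers $Q_i$ come from the next lemma. They contain the zeros of $\Delta_i$ of modulus larger than $e^{c_i}$, and all the poles that these zeros produce by passing from one axis to the other.

\begin{lem}\label{lem-Q}
There are holomorphic functions $Q_i$ on $\cD_i\times U$, equal to $1$ at $z=0$ and free up to $\uth_i$, such that $Q_1/(\Delta_1\widetilde Q_2)$ is holomorphic near $\{|u|=e^{\alpha_1}\}\times U$ and $Q_2/(\Delta_2\widetilde Q_1)$ is holomorphic near $\{|v|=e^{\beta_2}\}\times U$.
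\end{lem}

\begin{proof}
Let $f$ be holomorphic on $\cA_1\times U$, equal to $1$ at $z=0$, and without zero on $\{|u|=e^s\}\times U$. Near this set, $f$ has a holomorphic logarithm vanishing at $z=0$. Write it as $f_++f_-$, where $f_+$ collects the positive powers of $u$ in the Laurent series. Define $[f]_s:=e^{f_+}$ for $|u|\le e^s$, and $[f]_s:=fe^{-f_-}$ for $|u|\ge e^s$. Then $[f]_s$ is holomorphic on $\cD_1\times U$, equals $1$ at $z=0$, and is free up to $s$. The ratio $[f]_s/f$ is holomorphic and zero-free for $|u|\ge e^s$. The same notation is used for functions of $v$.

The definition of the small roots gives the following fact, and its symmetric version.
\begin{quote}
$(\star)$ If $q(u,z)$ is free up to $s$, and if $(s',t)\in\Omega$ with $s'\le s$, then $\widetilde q$ has no zero on $\{|v|=e^t\}\times U$.
\end{quote}
Hence we may define inductively
\[
q_0:=[\Delta_1]_{c_1},\qquad q_{n+1}:=[\widetilde q_n]_{\theta^1_2}\ \ (n\text{ even}),\qquad q_{n+1}:=[\widetilde q_n]_{\theta^1_1}\ \ (n\text{ odd}).
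\]
For even $n$, $q_n$ is a function of $u$ and is free up to $\theta^1_1$. For odd $n$, it is a function of $v$ and is free up to $\theta^1_2$.

Let $n$ be even and $(s,t)\in\Omega$. If $q_n$ is free up to $s$, then $q_{n+1}$ is free up to $t$. This is clear if $t\le\theta^1_2$. Otherwise it follows by applying $(\star)$ along the segment from $\theta^1$ to $(s,t)$. The symmetric statement holds for odd $n$. Now $\theta^1$ can be joined to $\alpha$, and to $\beta$, by finitely many horizontal and vertical segments in $\Omega$. Following these paths, we see that for all large $n$ the function $q_n$ is free up to $\alpha_1$ if $n$ is even, and up to $\beta_2$ if $n$ is odd.

Construct a second sequence $q_n'$ symmetrically, from $q_0':=[\Delta_2]_{c_2}$ and $\theta^2$. Fix a large $n_0$. Let $Q_1$ be the product of those $q_n,q'_n$ with $n\le n_0$ that are functions of $u$, and let $Q_2$ be the product of the others. The map $q\mapsto\widetilde q$ is multiplicative. So, near $\{|u|=e^{\alpha_1}\}\times U$ and up to a zero-free holomorphic factor, $\Delta_1\widetilde Q_2$ equals $Q_1$ times one of $q_{n_0+1},q'_{n_0+1}$. The latter function has no zero there. The other assertion is symmetric.
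\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-cont}]
Let $\mathcal H$ be the direct sum of the Hardy spaces $H^2$ of $\C^b$-valued functions on the discs $\{|u|<e^{\alpha_1}\}$ and $\{|v|<e^{\beta_2}\}$. Let $\Pi$ denote the projection on nonnegative powers, taken on the boundary circle. For $g=(g_1,g_2)\in\mathcal H$, define
\begin{equation}\label{K}
\begin{split}
(K(z)g)_1&:=\Pi\big[z\,Q_1\,\cR_1[\cN_1(g_2/Q_2)]\,(I-M)^{-1}\big],\\
(f_x(z))_1&:=\Pi\big[Q_1\,u^{x_1}\,\cR_1[v^{x_2}]\,(I-M)^{-1}\big],
\end{split}
\end{equation}
and define the second components symmetrically.

Since $Q_2(0,z)\ne0$, the function $Q_2\,\cN_1(g_2/Q_2)$ is holomorphic in $v$ on the whole disc. By \eqref{cramer} and Lemma~\ref{lem-Q}, both brackets in \eqref{K} are holomorphic near $\{|u|=e^{\alpha_1}\}\times U$. For such $u$, the small roots lie in $\{|v|<e^{\alpha_2-\delta}\}$ for some $\delta>0$, because $\Omega$ is open. So $(Kg)_1$ depends only on the restriction of $g_2$ to a smaller disc, and this restriction map is trace class. Hence $K$ is a holomorphic family of trace class operators on $U$, with $K(0)=0$. Consequently (see \cite{Sim05})
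\begin{equation}\label{D}
D(z):=\det(I-K(z))
\end{equation}
and $D(z)(I-K(z))^{-1}$ are holomorphic on $U$, and $D(0)=1$. By \eqref{E-bound}, $\|f_x(z)\|=O(e^{\alpha\cdot x}+e^{\beta\cdot x})$ locally uniformly in $z$.

For small $z$, the pair $g:=(Q_1h_1,Q_2h_2)$ belongs to $\mathcal H$. Multiplying \eqref{face} by $Q_1(I-M)^{-1}$ and applying $\Pi$ shows that $g=f_x+Kg$. Thus
\begin{equation}\label{solution}
(Q_1h_1,Q_2h_2)=(I-K(z))^{-1}f_x(z),
\end{equation}
which proves (i).

By (i) and \eqref{kernel}, the function $DQ_1Q_2N/(1-zS)$ is holomorphic near $\{|u|=e^{\theta_1},|v|=e^{\theta_2}\}\times U$. For small $z$ it equals $DQ_1Q_2H$, so its Laurent series in $(u,v)$ contains no negative power. The Laurent coefficients being holomorphic in $z$, this remains true on $U$. This proves (ii).
\end{proof}

\section{Convergence rate for RWs in the quarter plane}\label{sec-rate}

\begin{thm}\label{thm-main}
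Let $P$ be given by \eqref{model} and satisfy \eqref{IA}. Then $P$ is geometrically ergodic if and only if $\sigma<1$. In this case the following assertions hold.
\begin{enumerate}[(a)]
\item For every $x$, the $\ell^1$-valued function $z\mapsto G(x,\cdot\,;z)$ is meromorphic on $\{|z|<1/\sigma\}$. For $r\in(\sigma,1)$ there are finitely many resonances with $|\lambda|\ge r$, and
\[
\Big\|P^n(x,\cdot)-\pi-\sum_{\lambda\in\cV,\,|\lambda|\ge r}\lambda^n\,p_{\lambda,x}(n)\Big\|_{\ell^1}\le C_r^{1+|x|}\,r^n,
\]
where the $p_{\lambda,x}$ are polynomials with coefficients in $\ell^1(\N^2)$.
\item The convergence rate is $\rho(P)=\max\big(\{\sigma\}\cup\{|\lambda|:\lambda\in\cV\}\big)$.
\end{enumerate}
\end{thm}

The resulting procedure has two steps.
\begin{itemize}
\item \emph{First step: the threshold.} Compute $\sigma$ from \eqref{sigma} and Lemma~\ref{lem-psi}(i). The entries of $M$ are polynomials in $u^{\pm1}$, $z$ and the symmetric functions of the small roots. So the condition $\sigma<r$ is semialgebraic in $r$ and the $a_y(k)$. By the Tarski--Seidenberg theorem, $\sigma$ is a computable algebraic number when the $a_y(k)$ are algebraic. The same holds for $\kappa$.
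\item \emph{Second step: the resonances.} For $r\in(\sigma,1)$, form the determinant \eqref{D}. The resonances with $|\lambda|>r$ are the reciprocals of those zeros of $D$ in $\{1<|z|<1/r\}$ at which \eqref{solution} has a pole for some $x$. This last test is needed, since $D$ may have other zeros.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-main}, except for the inequality $\rho(P)\ge\sigma$]
If $P$ is geometrically ergodic, then the return time to the origin has an exponential moment \cite[Ch.~15]{MT93}. So the hypothesis of Proposition~\ref{pro-drift}(b) holds for some $r<1$, and $\sigma<1$.

Conversely, let $\sigma<r<1$. By \eqref{sigma} and Lemma~\ref{lem-psi}(i), there are admissible data at level $r$ with $\theta^1,\theta^2\in\R_+^2$ and $\psi_i(c_i)<r$. By \eqref{DH}, $D(z)G(x,\cdot\,;z)$ is a holomorphic $\ell^1$-valued function on $U$, locally bounded by $C^{1+|x|}$. Since $\sum_yG(x,y;z)=1/(1-z)$, some $G(x,y;\cdot)$ has a pole at $1$. Hence $P$ is positive recurrent. By aperiodicity $P^n(x,\cdot)\to\pi$, so that $G(x,\cdot\,;z)-\pi/(1-z)$ has no pole in the closed unit disc. As $r>\sigma$ is arbitrary, (a) follows from the residue theorem. It shows that $\rho(P)$ is at most the maximum in (b). Finally $G(x,y;z)-\pi(y)/(1-z)$ is holomorphic for $|z|<1/\rho(P)$, so that $\rho(P)\ge|\lambda|$ for every $\lambda\in\cV$.
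\end{proof}

The inequality $\rho(P)\ge\sigma$ does not follow from a positivity argument, because cancellations do occur (see Subsection~\ref{sub-ex}). It is proved in the next two subsections.

\subsection{Which zeros of $\Delta_1$ are poles of $h_1$}

\begin{lem}\label{lem-poles}
Consider admissible data at level $r$, and let $Z$ be an irreducible component of the zero set of $\Delta_1$ in $\cA_1\times U$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $|u|>e^{c_1}$ on $Z$, and $Z$ lies in the polar set of $h_1$ for some starting point $x$.
\item $|u|<e^{c_1}$ on $Z$, and there is no $x$ for which $Z$ lies in the polar set of $h_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The connected set $Z$ does not meet $\{|u|=e^{c_1}\}$. For the same reason $\Delta_1(\cdot,z)\not\equiv0$, so that $z$ is not constant on $Z$. We claim that $u$ cannot stay in a compact subset of $\cA_1$ on $Z$. Otherwise the projection $Z\to U$ would be proper and open, hence onto, whereas $\Delta_1(u,0)=1$.

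Suppose that $|u|<e^{c_1}$ on $Z$, and that $Z$ is polar for some $x$. By Proposition~\ref{pro-cont}(i), $Q_1$ vanishes on $Z$. Then $\uth_1<\log|u|<c_1$ on $Z$, which contradicts the claim.

Suppose that $|u|>e^{c_1}$ on $Z$. Choose $\alpha,\beta$ as in \eqref{ab}, with $\alpha_1$ larger than some value of $\log|u|$ on $Z$. By the claim and connectedness, $Z$ meets $\cA':=\{\alpha_1<\log|u|<\alpha_1+\delta\}\times U$ for every $\delta>0$. For small $\delta$, the small roots on $\cA'$ stay in a compact subset of $\{|v|<e^{\beta_2}\}$. Take $x=(k,j)$ with $j<b$. By \eqref{face}, \eqref{cramer} and Proposition~\ref{pro-cont}(i), we have on $\cA'$
\begin{equation}\label{far}
h_1=u^k\,\mathbf e_j(I-M)^{-1}+\frac{F_x}{D\,\Delta_1\widetilde Q_2},
\end{equation}
where $F_x$ is holomorphic and is $O(e^{\alpha_1k})$ on compact sets.

Choose $(u',z')\in Z\cap\cA'$ near which the zero set of $D\Delta_1\widetilde Q_2$ coincides with $Z$. Assume that $Z$ is polar for none of these $x$. Since polar sets are hypersurfaces, all these functions $h_1$ are holomorphic on a common neighbourhood of $(u',z')$. By \eqref{far}, $u^{-k}h_1(u,z')$ converges to $\mathbf e_j(I-M(u,z'))^{-1}$ as $k\to\infty$, uniformly on a small circle around $u'$. By the maximum principle, $(I-M(\cdot,z'))^{-1}$ is holomorphic at $u'$. This contradicts $\Delta_1(u',z')=0$.
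\end{proof}

\subsection{The lower bound $\rho(P)\ge\sigma$}

We use two classical facts of several complex variables. First, a holomorphic function on a complete Reinhardt domain extends to its logarithmically convex hull \cite[Sect.~2.4]{Hor90}. Second, a meromorphic function on a domain of $\C^n$ extends meromorphically to its envelope of holomorphy \cite{KS67}. So the first fact also holds for meromorphic functions.

The minimum \eqref{sigma} can be attained in three ways.

\begin{lem}\label{lem-cases}
Assume \eqref{IA} and $\sigma<1$, and let $\hth$ be the minimizer of $\phi$. Up to exchanging the coordinates, one of the following cases occurs.
\begin{enumerate}[(I)]
\item $\sigma=\phi(\hth)=\psi_1(\hth_1)=\psi_2(\hth_2)$.
\item $\sigma=\min\psi_1=\psi_1(c)>\phi_1(c)$ for some $c$.
\item $\sigma=\psi_1(c)=\phi(c,0)>\phi_1(c)$ for some $c$ with $\psi_1'(c)>0$ and $\partial_1\phi(c,0)<0<\partial_2\phi(c,0)$.
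\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi$ be the minimizer of $\phi$ on $\R_+^2$. Then $\phi(\xi)\le\sigma<1$, so $\xi\ne0$.

Suppose that $\sigma=\phi(\xi)$. Then there are $c_i\ge\xi_i$ with $\phi_i(c_i)\le\psi_i(c_i)\le\sigma$. If $\xi=\hth$, this forces $c_i=\hth_i$, which is Case (I). Otherwise we may assume that $\xi_1>0=\xi_2$ and $\partial_1\phi(\xi)=0<\partial_2\phi(\xi)$. Then $\phi_2>\sigma$ on $(0,\infty)$, so $c_2=0$. But $\psi_2(0)=1$ by Lemma~\ref{lem-psi}(iv), a contradiction.

Suppose now that $\sigma>\phi(\xi)$, and say that $\sigma=\sigma_1$. If $\sigma=\min\psi_1=\psi_1(c)$, then $\psi_1(c)>\phi_1(c)$. Indeed, equality would give $\phi_1'(c)=0$ by Lemma~\ref{lem-psi}(iii), hence $\sigma=\min\phi$. This is Case (II).

Otherwise $\sigma>\min\psi_1$. Let $c$ be the largest solution of $\psi_1=\sigma$. By Lemma~\ref{lem-psi}, $\psi_1'(c)$ exists, and it is positive. Let $p$ be a point of smallest abscissa in $\{\phi\le\sigma\}\cap\R_+^2$. By \eqref{sigma}, $p_1\le c$. If we had $p_1<c$, both terms in \eqref{sigma} could be made smaller than $\sigma$. So $p_1=c$, and $c>0$ by Lemma~\ref{lem-psi}(iv). The Lagrange conditions at $p$ give $\phi(p)=\sigma$, $\partial_1\phi(p)<0$, $\partial_2\phi(p)\ge0$ and $p_2\,\partial_2\phi(p)=0$. If $\partial_2\phi(p)=0$, then $\phi_1(c)=\psi_1(c)$ and $\phi_1'(c)<0$, contrary to Lemma~\ref{lem-psi}(iii). So we are in Case (III).
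\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-main}]
Assume that $\rho(P)<\sigma<1$. Put $R:=1/\sigma$ and fix $R'\in(R,1/\rho(P))$. Then, for every $x$,
\begin{equation}\label{hyp}
(1-z)H\ \text{ is holomorphic on }\{|u|<1,\ |v|<1,\ |z|<R'\}.
\end{equation}
We obtain a contradiction in each case of Lemma~\ref{lem-cases}. At levels $r>\sigma$ we always use admissible data with $\psi_i(c_i)<r$.

\medskip\noindent\emph{Case (I).}
Put $\theta^\gamma:=\hth+(\gamma,\gamma)$ for small $\gamma>0$. By Lemma~\ref{lem-psi}(iii), the data $\theta^1=\theta^2=\theta^\gamma$ and $c_i=\theta_i^\gamma$ are admissible at a level $r_\gamma=\sigma+o(\gamma)$. By \eqref{hyp}, the Taylor coefficients of $(1-z)H$ in $(u,v)$ have no pole in $\{|z|<R\}$. So \eqref{DH} shows that $(1-z)H$ is holomorphic on the polydisc with logarithmic radii $(\theta^\gamma,\log R-o(\gamma))$. Interpolate between this polydisc and that of \eqref{hyp}, giving the latter the weight $\delta\gamma$, where $\delta>0$ is small and fixed. For small $\gamma$, the resulting logarithmic radii are strictly larger than $(\hth,\log R)$. They do not depend on $x$.

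Take $\lambda\in(\sigma,1)$ close to $\sigma$, and let $\theta$ maximize $\theta_1+\theta_2$ on $\{\phi\le\lambda\}$. The point $(u,v,z)=(e^{\theta_1},e^{\theta_2},1/\lambda)$ lies in this larger polydisc, and $1-zS$ vanishes there. By \eqref{kernel}, $N=0$ at this point for every $x$.

The normal to $\{\phi=\lambda\}$ at $\theta$ is $(1,1)$. So at a level $r<\lambda$ close to $\lambda$, we can choose $\alpha,\beta$ in \eqref{ab} with $\alpha_1>\theta_1$ and $\beta_2>\theta_2$. Let $x=(k,k)$. Since $\alpha,\beta\in\{\phi<\lambda\}$, we have $e^{\alpha\cdot x}+e^{\beta\cdot x}=o(e^{\theta\cdot x})$. The bound of Proposition~\ref{pro-cont}(i) passes from $DQ_ih_i$ to $h_i$ at any point near which all the $h_i$ are holomorphic on a common neighbourhood. To see this, apply the maximum principle on a small torus that avoids the zeros of $DQ_i$. Hence all the terms of $N$ other than $u^{x_1}v^{x_2}$ are $o(e^{\theta\cdot x})$. Thus $N\neq0$ for large $k$, a contradiction.

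\medskip
In Cases (II) and (III), Lemma~\ref{lem-psi}(ii) shows that
\[
\Gamma(s):=\big(e^s,1/\psi_1(s)\big)
\]
is holomorphic for complex $s$ near $c$, and that $\Delta_1\circ\Gamma=0$. Let $s_0>c$ be real and close to $c$. Then $\psi_1(s_0)>\sigma>\phi_1(s_0)$. At any level $r\in(\sigma,\psi_1(s_0))$ we have $\Gamma(s_0)\in\cA_1\times U$, and $s_0>c_1$ by convexity of $\psi_1$. By Lemma~\ref{lem-poles}(i), there is a starting point $x$ such that
\begin{equation}\label{polar}
\Gamma(s)\ \text{ lies in the polar set of $h_1$ for all $s$ near $s_0$.}
\end{equation}

\noindent\emph{Case (II).}
Put $\bar s:=\sup\{s:\phi_1(s)<\sigma\}>c$. By Proposition~\ref{pro-cont} and \eqref{hyp}, $h_1$ is meromorphic on
\[
\{|u|<e^{\bar s},\ |z|<R\}\cup\{|u|<1,\ |z|<R'\},
\]
and therefore on the logarithmically convex hull of this domain. The hull contains the image under $\Gamma$ of a disc centred at $c$, which does not depend on $x$. Choose $s_0$ in this disc. The polar set being analytic, \eqref{polar} extends to the whole disc. Now take a real $s_1<c$ in the disc, with $\phi_1(s_1)<\sigma$. Since $\psi_1$ is constant on no interval, $\psi_1(s_1)>\sigma$. At a level $r\in(\sigma,\psi_1(s_1))$ we have $s_1<c_1$, and the component of $\{\Delta_1=0\}$ that contains $\Gamma(s)$ for $s$ near $s_1$ is polar. This contradicts Lemma~\ref{lem-poles}(ii).

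\medskip\noindent\emph{Case (III).}
Interpolate between \eqref{hyp} and the polydisc $\{|u|,|v|<e,\ |z|<e^{-2b}\}$. This gives $\delta>0$, independent of $x$, such that $(1-z)h_2$ is holomorphic on $\{|v|<e^\delta,\ |z|<R\}$. For real $s$ near $c$, let $t(s)$ be the solution near $0$ of $\phi(s,t)=\psi_1(s)$. Choose $s_0>c$ so close to $c$ that $\psi_1(s_0)<1$, $t(s_0)<\delta$ and $\partial_1\phi<0<\partial_2\phi$ at $(s_0,t(s_0))$. Since $\partial_1\phi<0$, we can choose a level $r<\psi_1(s_0)$ such that $\Omega$ contains a point $\theta$ with $\theta_1>s_0$ and $\theta_2>t(s_0)$. Choose $\alpha,\beta$ so that Proposition~\ref{pro-cont}(ii) applies to $\theta$.

Let $x$ be as in \eqref{polar}. Fix a real $s$ near $s_0$ and put $z:=1/\psi_1(s)$ and $t:=t(s)$. For all $s$ outside a discrete set, $D(z)\neq0$ and $h_1(\cdot,z)$ has a pole at $e^s$. Take such an $s$, and let $\ell\ne0$ be the leading Laurent coefficient at this pole. For $u$ near $e^s$, the small roots lie in $\{|v|<e^t\}$ because $\partial_2\phi(s,t)>0$. So the right-hand side of \eqref{face} is holomorphic at $e^s$, and $\ell=\ell M(e^s,z)$. Since $m(s,z)=1$, the vector $\ell$ is a multiple of a positive vector. We normalize it to be positive.

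Let $v(u)$ be the nonconstant solution of $zS(u,v)=1$ with $v(e^s)=e^t$. By Proposition~\ref{pro-cont}(ii), $Q_1Q_2N=(1-zS)Q_1Q_2H$ vanishes along this curve. Hence $N(u,v(u))\equiv0$. As $h_2$ is holomorphic at $e^t$, the leading coefficient in \eqref{kernel} must vanish:
\begin{equation}\label{orth}
\sum_{j<b}\ell_j\Big(z\sum_lT_s(j,l)e^{tl}-e^{tj}\Big)=0 .
\end{equation}
On the other hand, $e^{-tl}\sum_jE_j(l)e^{tj}$ is the probability that the walk tilted by $(s,t)$, started at level $l$, ever enters the layer. This walk has a positive vertical drift, so the probability is less than $1$ for $l\ge b$. By irreducibility, $T_s(j,l)>0$ for some $j<b\le l$. So, with $\eta:=(e^{tj})_{j<b}$, the left-hand side of \eqref{orth} is strictly larger than $\ell M\eta-\ell\eta=0$. This contradiction ends the proof.
\end{proof}

\section{Convergence rate on the spaces $\cB_V$}\label{sec-V}

\subsection{The best weight}

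\begin{thm}\label{thm-V}
Assume \eqref{IA} and $\sigma<1$. Then $\sigma\le\kappa<1$ and
\[
\inf_{V\ge1}\rho_V(P)=\max\big(\kappa,\rho(P)\big).
\]
\end{thm}

\begin{proof}
As in the proof of Theorem~\ref{thm-main}, Proposition~\ref{pro-drift}(b) applies for some $r<1$, so $\kappa<1$. Parts (c) and (b) of that proposition then give $\sigma\le\kappa$.

Let $\rho_V(P)<r<1$. Clearly $\rho(P)<r$. For each $A>0$ there is an $n$ such that $P^n(x,0)>0$ for all $x\in\{V\le A\}$. The increments being bounded, $V$ tends to infinity. Hence, for some large $n$, we have $P^nV\le r^nV$ outside a finite set. The function $W:=\sum_{k<n}r^{-k}P^kV$ satisfies $PW\le rW$ outside this set, so that $\kappa\le r$.

Conversely, let $\max(\kappa,\rho(P))<r<1$, and take $W$ from Proposition~\ref{pro-drift}(c). On a countable space, if $W\to\infty$ and $PW/W$ is bounded, then the essential spectral radius of $P$ on $\cB_W$ is at most $\limsup PW/W$, provided that this is less than $1$ \cite[Prop.~3.1]{HL14}. So the spectrum in $\{|\lambda|>r\}$ consists of poles of the resolvent. The operator $P$ on $\cB_W$ is the adjoint of its action on the weighted space $\ell^1(W)$, in which the Dirac masses span a dense subspace. Therefore the Laurent coefficients of the resolvent are determined by their matrix entries. Since $r>\rho(P)$, the only pole is $\lambda=1$. It is simple, with residue $f\mapsto\pi(f)$. Thus $\rho_W(P)\le r$.
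\end{proof}

\subsection{A non-reversible case where every weight fails}\label{sub-ex}

\begin{thm}\label{thm-ex}
For every sufficiently small $\eps>0$, there is a nonempty open set of kernels \eqref{model} with $b=1$, all satisfying \eqref{IA}, on which
\[
\rho(P)\le1-\eps/4\qquad\text{and}\qquad\inf_{V\ge1}\rho_V(P)=\kappa\ge1-2\eps^2 .
\]
\end{thm}

The open set consists of small perturbations of the degenerate kernel $P^\circ$ defined by
\[
S=\frac vu,\qquad S_{(0,0)}=S_{(1,0)}=(1-\eps)u+\eps v,\qquad S_{(0,1)}=1-\eps+\frac\eps v .
\]
This walk runs along the first axis for a geometric time, crosses to the second axis, and slowly comes down. Informally, its excursions last for a time of order $\eps^{-2}$, and every Lyapunov function has to account for this. But the law of that time is almost geometric, and a renewal process with geometric waiting times is stationary from the first step on.

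\begin{proof}
We first compute $D$ for $P^\circ$. Put
\[
d:=1-(1-\eps)z,\qquad\zeta:=\eps z/d,\qquad a:=\eps z+(1-\eps)z^2 .
\]
The small roots are $v=0$ and $u=zv$. Hence $\Delta_1=1-(1-\eps)zu$ and $\Delta_2=d\,(1-\zeta/v)$. Let $r:=1-\eps/3$, so that $r^2>1-\eps$ and $|\zeta|\le3/2$ on $\overline U$. Choose $c_1$ with $1/r<e^{c_1}<r/(1-\eps)$, and take
\[
c_2:=\log2,\qquad\theta^1=\theta^2:=(c_1,0),\qquad\alpha=\beta:=(2,1).
\]
These data are admissible and satisfy \eqref{ab}. In fact $\Delta_i$ has no zero on $\{|\cdot|=e^{c_i}\}\times\overline U$. In the construction of Lemma~\ref{lem-Q}, all the factors other than $q_0$ and $q_1$ equal $1$. Thus
\[
Q_1=1-(1-\eps)zu,\qquad Q_2=1-(1-\eps)z^2v .
\]
From the definitions,
\[
z\,\cR_1[\cN_1h]=\eps z\,h'(0),\qquad z\,\cR_2[\cN_2h]=(av-1)\,h(zv)+h(0)\,\Delta_2 .
\]
So $(Kg)_1$ is the constant $\eps z\,(g_2/Q_2)'(0)$. For $g_1\equiv1$ we find
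\[
(Kg)_2=\Pi\big[Q_2+(av-1)/\Delta_2\big]=Q_2+(av+a\zeta-1)/d .
\]
The product of the two off-diagonal blocks of $K$ therefore has rank at most one. With $\xi:=(1-\eps)z^2\zeta$ and $\eta:=\eps z\zeta$, its trace is $\eta+\xi(\xi+\eta)$. Hence $D=(1-\xi-\eta)(1+\xi)$, that is
\[
D(z)=\frac{(1-z)\,\big(1+\eps z+\eps(1-\eps)z^2\big)\,\big(1-(1-\eps)z+\eps(1-\eps)z^3\big)}{(1-(1-\eps)z)^2}.
\]
For small $\eps$, the quadratic factor has no zero in $\{|z|\le2\}$. The cubic factor has a single zero there, equal to $1+2\eps+O(\eps^2)$, which lies outside $\overline U$. So the only zero of $D$ in $U$ is the simple zero $z=1$.

Now let $P$ be close to $P^\circ$, with all the allowed transition probabilities positive. Such kernels form a nonempty open set and satisfy \eqref{IA}. The above data remain admissible. The paths in $\Omega$ used in Lemma~\ref{lem-Q} are compact, so the same $n_0$ can be used for all these kernels. The operator $K(z)$ is built from the transition probabilities by finitely many Cauchy integrals on fixed circles and divisions by zero-free functions. It therefore depends continuously on $P$ in trace norm, locally uniformly on $U$. By Hurwitz's theorem, $D$ has exactly one zero in $\{|z|\le1/(1-\eps/4)\}$. Lemma~\ref{lem-psi}(i) gives $\psi_i(c_i)<r$, so $\sigma<r$, and this zero must be the pole $z=1$ of the Green function. Theorem~\ref{thm-main} yields $\rho(P)\le1-\eps/4$.

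It remains to bound $\kappa$. We may assume that $P\ge(1-\eps^2)P^\circ$ entrywise. Suppose that $\kappa<(1-\eps^2)^2$, and take $\theta^1,\theta^2$ in \eqref{kappa} accordingly. Put $s:=\theta^1_1$ and $t:=\theta^2_2$. One of the two points, say $\theta$, satisfies $\theta_1\le s$ and $\theta_2\ge t$. Keeping only the transitions of $P^\circ$ in $\psi_1(s)$, $\phi(\theta)$ and $\psi_2(t)$, we get
\[
(1-\eps)e^s<1,\qquad e^{t-s}<1,\qquad1-\eps+\eps e^{-t}<1-\eps^2 .
\]
The first two inequalities give $e^{-t}>1-\eps$, which contradicts the third. Thus $\kappa\ge1-2\eps^2>\rho(P)$, and Theorem~\ref{thm-V} concludes the proof.
\end{proof}

\end{document}
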